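# The boundary formula for flag-decorated 3-manifolds: all reductive groups and all boundaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We attach an explicit element $\beta(K)$ of the pre-Bloch group to a triangulated 3-manifold $K$ decorated by flags of any split reductive group over any field. The flags need not be in general position and the boundary is arbitrary. We give an explicit formula for $\delta\beta(K)$ in terms of boundary data, and we prove that the $d\log$ of this boundary expression is the Atiyah–Bott–Goldman form. This extends the main theorem of Bergeron, Falbel and Guilloux and answers a question they left open.

## 1. Introduction

Let $\mathcal P(k)$ be the pre-Bloch group of a field $k$, and let $\delta[z]=z\wedge(1-z)$. Bergeron, Falbel and Guilloux [BFG] attach an element $\beta_{\rm BFG}(K)\in\mathcal P(k)$ to a complex $K$ of tetrahedra decorated by generic flags in $k^3$. Their main theorem says that $\delta\beta_{\rm BFG}(K)$ depends only on boundary data when the vertex links are tori or annuli. They work with $2$ inverted and give a formula in two cases. One is that of unipotent decorations. In the other, $K$ has no free faces, all links are tori, and

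$$3\,\delta\beta_{\rm BFG}(K)=\sum_s\big(2A_s\wedge B_s+2A_s^*\wedge B_s^*+A_s^*\wedge B_s+A_s\wedge B_s^*\big),\tag{1}$$

where $A_s,A_s^*,B_s,B_s^*$ are ratios of peripheral eigenvalues. In the general case they give no formula, and they leave open the relation with the Weil–Petersson (Goldman) form of the boundary.

**Previous work.** The best later results known to me are the following.

* For $\mathrm{PGL}_n(\mathbb C)$ and generic flags, Garoufalidis–Zickert [GZ] and Guilloux [Gu] proved the Neumann–Zagier symplectic relations. The analogue of (1) for general $n$ was stated by Dimofte–Gabella–Goncharov [DGG] and proved for $\mathrm{SL}_n(\mathbb C)$ by Zickert [Z1]. Free faces and annuli are treated in [DGG, Gu], and [Gu] again leaves open the identification with the Goldman form of the whole boundary. Coordinate formulas for the Goldman form in type A appear in [SZ, BK].
* For simple simply connected groups, Goncharov–Kislinskyi [GK] construct a cocycle on generic configurations of decorated flags, using the cluster coordinates of [GS] (see also [Z2, Gi]). This gives the generic unipotent case.
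* For $\mathrm{SL}_n(\mathbb C)$, Bucher–Burger–Iozzi [BBI] extend the volume cocycle to non-generic flags.

**What is new.** Theorem A is a single explicit boundary formula. It holds for every split reductive group and every field, for flags in arbitrary position, and for arbitrary links, free faces and peripheral holonomy. No prime is inverted, and only a subgroup killed by $2$ is discarded. Pulling back the known $\mathrm{SL}_n$ formula along a representation does not give this: it requires genericity in $\mathrm{SL}_n$ and multiplies everything by the Dynkin index, which is at least $60$ for $E_8$.

Theorem B identifies the boundary expression with the Goldman form, answering the question of [BFG, Gu] for all groups. Theorem C shows that $\beta(K)$ comes from a cocycle defined on all quadruples of flags. Proposition D shows that $\beta(K)$ is the classical invariant in type A.

**Sources of the method.** The key computation, Lemma 3, refines Matsumoto's verification that his left and right operators commute [Ma], by recording each Steinberg relation used. The extension of the torus is that of Brylinski–Deligne [BD]. Decomposing a flip by two galleries is familiar from [GS, SW]. Passing to the normalizer of the torus is in the spirit of abelianization [FN].

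## 2. Definitions

### 2.1. An extension of the normalizer

Let $G$ be a split connected reductive group over a field $k$. We identify groups with their $k$-points. Fix a pinning, with Borel subgroup $B=TU$, normalizer $N$ of $T$, Weyl group $W$, simple roots $\alpha_i$ and homomorphisms $\varphi_i:\mathrm{SL}_2\to G$. Write $\dot w\in N$ for the Tits lift of $w\in W$.

Fix a $W$-invariant quadratic form $Q:Y\to\mathbb Z$ on the cocharacter lattice, and put $(y,y')=Q(y+y')-Q(y)-Q(y')$. Invariance gives $(\alpha^\vee,y)=Q(\alpha^\vee)\alpha(y)$ for each root $\alpha$. Put

$$\Lambda=\textstyle\bigwedge^2(k^\times/\pm1),\qquad \bar T=Y\otimes(k^\times/\pm1),\qquad \bar N=\bar T\rtimes W .$$

We regard $\delta$ as a map to $\Lambda$. The target $k^\times\otimes k^\times/(a\otimes b+b\otimes a)$ used in [BFG] surjects onto $\Lambda$. The kernel is generated by the elements $a\wedge a$ and $(-1)\wedge a$, so it is killed by $2$, and it vanishes when $k$ is algebraically closed.

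The map $t\dot w\mapsto tw$ is a homomorphism $N\to\bar N$. Write $y(a)=y\otimes a\in\bar T$, and define an alternating $W$-invariant pairing on $\bar T$ by

$$\langle y(a),y'(b)\rangle=(y,y')\,a\wedge b .$$

Choose an integral bilinear form $q$ on $Y$ with $q(y,y)=Q(y)$. Let $\tilde T=\Lambda\times\bar T$ be the central extension with bimultiplicative cocycle $(y(a),y'(b))\mapsto q(y,y')\,a\wedge b$. The elements $[y,a]=(0,y(a))$ satisfy

$$\begin{gathered}[y,a][y',a]=[y+y',a],\qquad [y,a][y,b]=(Q(y)\,a\wedge b)\cdot[y,ab],\\ [y,a][y',b]=\langle y(a),y'(b)\rangle\cdot[y',b][y,a].\end{gathered}\tag{2}$$

With $\Lambda$ central, these relations present $\tilde T$, because modulo $\Lambda$ they present $\bar T$. So $W$ acts on $\tilde T$ by $w[y,a]=[wy,a]$, and $\tilde N=\tilde T\rtimes W$ is a central extension of $\bar N$ by $\Lambda$.

Call $m\in\bar N$ **special** if $m=1$ or $m=\sigma_\alpha(a):=\alpha^\vee(a)s_\alpha$ for some root $\alpha$. Its **canonical lift** is $m^\natural=1$ or $m^\natural=(0,\alpha^\vee(a))s_\alpha$, respectively. This lift depends only on $m$.

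### 2.2. Flags and galleries

A *flag* is a point of $G/B$, and a *decorated flag* is a point of $G/U$. The *panel* of type $i$ through $gB$ is the projective line $\{g\varphi_i(x)B:x\in\mathrm{SL}_2\}$, with coordinate $x\cdot\infty$.

Each flag $X$ has a *projection* $p$ to each panel $P$. It is the unique flag of $P$ whose relative position $w(p,X)\in W$ is shortest. The other flags $C\in P$ have $w(C,X)=s_iw(p,X)$; see [AB, §5.3].

Any two panels $P,P'$ of types $i,j$ can be translated so that they pass through $B$ and $\dot wB$, with $w$ shortest in $\langle s_i\rangle w\langle s_j\rangle$. There are two cases.

* If $s_iw\ne ws_j$, all flags of $P'$ project to the same flag of $P$.
* Otherwise $w\alpha_j=\alpha_i$ and $P'=\{\varphi_i(x)\dot wB\}$. The projections are then the bijections $\varphi_i(x)\dot wB\leftrightarrow\varphi_i(x)B$, and the panels are called *parallel*.

A **step** is an ordered pair of flags that are equal (a *stationary* step) or lie in a common panel. A **minimal gallery** from $F$ to $F'$ is a shortest nonempty sequence of consecutive steps joining them. Minimal galleries correspond bijectively to reduced words of $w(F,F')$.

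Normalize the cross-ratio by $\mathrm{cr}(\infty,0,1,z)=z$. Let $e=(C,C')$ and $e'=(D,D')$ be nonstationary steps in parallel panels, with $e$ of type $i$. Let $p$ denote projection to the panel of $e$. If $C,C',pD,pD'$ are distinct, put

$$e*e'=Q(\alpha_i^\vee)\,\big[\mathrm{cr}(C,C',pD,pD')\big]\in\mathcal P(k).$$

For all other pairs of steps put $e*e'=0$. For galleries put $\gamma*\gamma'=\sum_{e\in\gamma,\,e'\in\gamma'}e*e'$.

### 2.3. The element $\beta(K)$

Let $K$ be obtained from finitely many oriented tetrahedra by gluing some pairs of distinct faces by orientation-reversing affine maps. The remaining faces are *free*. Truncating the vertices gives a compact oriented 3-manifold $M$.

The 2-cells of $M$ are hexagons (truncated faces) and triangles, and the triangles tile the vertex links. The edges of the triangles are *short* and the other edges are *long*. The surface $\partial M$, with the boundary orientation, consists of the free hexagons and the links.

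A **framed local system** assigns an element $g_e\in G$ to each oriented edge. We require that $g_{\bar e}=g_e^{-1}$, that the product around each 2-cell is $1$, and that $g_e\in B$ on short edges. A *gauge transformation* replaces $g_e$ by $b_v^{-1}g_eb_{v'}$ for $e:v\to v'$, where all $b_v\in B$.

Thus a framed local system is a $G$-local system on $M$ with a flat flag over each link. The decorations of [BFG] are the generic ones for $G=\mathrm{PGL}_3$. On a single cell we can *develop*, that is, write $g_e=g_v^{-1}g_{v'}$. This gives decorated flags $g_vU$ at the vertices, and one flag at each truncated corner, up to translation by $G$.

Make three arbitrary choices.

1. For each long edge $s$, choose a reduced word for its relative position, and hence a minimal gallery $\gamma_s$. Reversing the edge reverses the gallery.
2. Order the vertices of each tetrahedron $\Delta$ positively as $0,1,2,3$. Each face of $\Delta$ contains exactly one of the edges $01$ and $23$; call it the side *marked by* $\Delta$. The orderings need not agree on common faces.
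3. Mark one side $s'_f$ of each free face $f$.

For an oriented face $f$ with sides $s,s'$, oriented along $\partial f$, put

$$\tau_f(s,s')=\begin{cases}0&\text{if }s=s',\\ \gamma_s*\gamma_{s'}&\text{if }s'\text{ follows }s,\\ -\gamma_{s'}*\gamma_s&\text{if }s\text{ follows }s'.\end{cases}$$

Orient each face $f$ of $K$ as part of the boundary of an adjacent tetrahedron, and let $s_f$ be the side marked by that tetrahedron. If $f$ is not free, let $s'_f$ be the side marked by the tetrahedron on its other side. Define

$$\boxed{\ \beta(K)=\sum_\Delta\gamma_{01}*\gamma_{23}-\sum_f\tau_f(s_f,s'_f)\in\mathcal P(k).\ }$$

### 2.4. The boundary expression

Let $S$ be a closed oriented surface tiled by hexagons and triangles in the same manner as $\partial M$. Give it a framed local system, galleries on the long edges, and a marked side in each hexagon. The local system need not extend over any 3-manifold.

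By the Bruhat decomposition, $g_e\in Un_eU$ for a unique $n_e\in N$. Let $\nu_e\in\bar N$ be the image of $n_e$. It lies in $\bar T$ when $e$ is short. Choose lifts $\tilde\nu_e\in\tilde N$ with $\tilde\nu_{\bar e}=\tilde\nu_e^{-1}$, and extend $\nu$ and $\tilde\nu$ multiplicatively to edge paths.

For a triangle $c$ put $\Phi(c)=\tilde\nu(\partial c)\in\Lambda$.

For an oriented hexagon $f$ with marked side $s$, let $\nu_1,\dots,\nu_6$ be the labels of its sides, starting with $s$. Let $s_{i_1}\cdots s_{i_l}$ be the reduced word of $s$, and put $w_r=s_{i_1}\cdots s_{i_r}$. Develop $f$ so that $s$ starts at the decorated flag $U$ and $\gamma_s$ passes through $B,\dot w_1B,\dots,\dot w_lB$. Let $x_r$ be the coordinate of the projection of the third flag of $f$ to the panel $\{\dot w_{r-1}\varphi_{i_r}(x)B\}$. Put

$$m_r=\begin{cases}\sigma_{w_{r-1}\alpha_{i_r}}(x_r)&\text{if }x_r\ne0,\infty,\\ 1&\text{otherwise,}\end{cases}\qquad\quad \Phi(f,s)=\tilde\nu_1\cdots\tilde\nu_6\,m_1^\natural\cdots m_l^\natural .$$

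Let $\Phi(S)$ be the sum of $\Phi$ over all 2-cells of $S$. We show in §5 that $\Phi(f,s)\in\Lambda$, and that $\Phi(S)$ is independent of the lifts and of the gauge.

## 3. Results

Cut each link $L$ into a disc with boundary word $\prod_j[a_j,b_j]\prod_{r=1}^m d_rc_rd_r^{-1}$, and represent these curves by edge paths. Here the $a_j,b_j$ are standard handle curves, the $c_r$ are the boundary circles of $L$, and $d_r$ joins a base vertex to $c_r$. Put

$$\Phi_\Sigma=\sum_{f\text{ free}}\Phi(f,s'_f)+\sum_L\tilde\nu(c_1)\cdots\tilde\nu(c_m)\in\Lambda .$$

This involves only the labels on free faces, and it is $0$ if there are none. For elements $n_j=t_jv_j\in\bar T\rtimes W$ put

$$\mathrm{Ar}(n_1,\dots,n_p)=\sum_{j<j'}\big\langle v_1\cdots v_{j-1}(t_j),\ v_1\cdots v_{j'-1}(t_{j'})\big\rangle .$$

**Theorem A.** *For every field $k$, every $(G,Q)$, every $K$ and every framed local system, the following holds in $\Lambda$:*

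$$\delta\beta(K)=\Phi(\partial M)=\Phi_\Sigma+\sum_L\Big(\sum_j\langle\nu(a_j),\nu(b_j)\rangle+\sum_r\langle\nu(d_r),\nu(c_r)\rangle\Big).\tag{3}$$

*The element $\Phi_\Sigma$ does not depend on the lifts, and*

$$2\Phi_\Sigma=\sum_{f\text{ free}}\mathrm{Ar}(\nu_1,\dots,\nu_6,m_1,\dots,m_l)+\sum_L\mathrm{Ar}(\text{the edge labels of }c_1,\dots,c_m\text{, in order}).\tag{4}$$

Now let $k_0\subset k$ be fields of characteristic $0$, and let $\Omega^p=\Omega^p_{k/k_0}$. Extend $(\ ,\ )$ to an invariant symmetric form on the Lie algebra $\mathfrak g$. The elements $\theta_e=dg_e\,g_e^{-1}$ form a twisted 1-cocycle on $S$ with values in $\mathfrak g\otimes\Omega^1$. Put

$$\omega(S)=\tfrac12\int_S(\theta\cup\theta)\in\Omega^2 .$$

If $k$ is the function field of a complex variety parametrizing local systems and $k_0=\mathbb C$, this is the pullback of the Atiyah–Bott–Goldman form [Go]. Put $d\log(a\wedge b)=\frac{da}a\wedge\frac{db}b$.

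**Theorem B.** *For every framed local system on a surface $S$ as in §2.4, $\ d\log\Phi(S)=\omega(S)$.*

Write $\mathcal P(k)_{\mathbb Q}=\mathcal P(k)\otimes\mathbb Q$.

**Theorem C.** *Let $k$ be infinite. Fix a reduced word for each element of $W$, and let $\gamma_{ab}$ be the corresponding gallery from $F_a$ to $F_b$. Then*

$$\mathsf b(F_0,F_1,F_2,F_3)=(\gamma_{01}+\gamma_{12}-\gamma_{02})*\gamma_{23}\in\mathcal P(k)_{\mathbb Q}$$

*is a $G$-invariant cocycle on all quadruples of flags. For any choices in §2.3,*

$$\beta(K)=\sum_\Delta\mathrm{Alt}\,\mathsf b(\Delta)+\sum_{f\text{ free}}\varepsilon_f\quad\text{in }\mathcal P(k)_{\mathbb Q},$$

*where $\mathrm{Alt}$ denotes alternation and $\varepsilon_f$ depends only on the flags, galleries and marked side of $f$. In particular, the image of $\beta(K)$ in $\mathcal P(k)_{\mathbb Q}$ is independent of all interior choices and invariant under interior Pachner moves.*

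Call a quadruple of flags in $k^n$ *generic* if $k^n=F_0^a\oplus F_1^b\oplus F_2^c\oplus F_3^d$ whenever $a+b+c+d=n$. For $a+b+c+d=n-2$, let $z_{abcd}$ be the cross-ratio of the images of $F_0^{a+1},F_1^{b+1},F_2^{c+1},F_3^{d+1}$ in the plane $k^n/(F_0^a+F_1^b+F_2^c+F_3^d)$.

**Proposition D.** *Let $G$ be $\mathrm{GL}_n$, $\mathrm{SL}_n$ or $\mathrm{PGL}_n$, and suppose that every tetrahedron is generic. For suitable galleries,*

$$\beta(K)=Q(\alpha_1^\vee)\sum_\Delta\ \sum_{a+b+c+d=n-2}[z_{abcd}].$$

For $n=3$ the four cross-ratios are the coordinates $z_{12},z_{21},z_{34},z_{43}$ of [BFG]. Take $G=\mathrm{PGL}_3$ and $Q(x\omega_1^\vee+y\omega_2^\vee)=x^2+xy+y^2$, where the $\omega_i^\vee$ are the fundamental coweights. Then $Q(\alpha_i^\vee)=3$, so $\beta=3\beta_{\rm BFG}$. The torus terms of (3) are those of (1), up to the orientation convention.

Each annulus, with core holonomy $(C,C^*)$ and transverse holonomy $(D,D^*)$, contributes

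$$2C\wedge D+2C^*\wedge D^*+C^*\wedge D+C\wedge D^* .$$

Together with $\Phi_\Sigma$, this is the general formula missing from [BFG].

**Corollary (variation of volume).** *Let $\mathrm{Vol}=\mathcal D(\beta(K))$, where $\mathcal D$ is the Bloch–Wigner dilogarithm. On a dense open subset of any irreducible complex variety parametrizing framed local systems on $M$,*

$$d\,\mathrm{Vol}=\eta(\Phi(\partial M)),\qquad\text{where }\ \eta(f\wedge g)=\log|f|\,d\arg g-\log|g|\,d\arg f .$$

This follows from Theorem A over the function field of the variety, because $d\mathcal D(z)=\eta(z\wedge(1-z))$.

## 4. Local computations

**Lemma 1.** *Let $m$ be special.*

*(a) $(m^\natural)^2=1$.*

*(b) If $\tilde n\in\tilde N$ lifts $n$, then $nmn^{-1}$ is special and $\tilde nm^\natural\tilde n^{-1}=(nmn^{-1})^\natural$.*

*(c) $\sigma_\alpha(a)^\natural\sigma_\alpha(b)^\natural\sigma_\alpha(c)^\natural\sigma_\alpha(ac/b)^\natural=Q(\alpha^\vee)\,(c/a)\wedge(b/a)$.*

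*Proof.* By (2),

$$\sigma_\alpha(a)^\natural\sigma_\alpha(b)^\natural=[\alpha^\vee,a][\alpha^\vee,b^{-1}]=(-Q(\alpha^\vee)\,a\wedge b)\cdot[\alpha^\vee,a/b].$$

This gives (a). It also shows that the product in (c) equals $-Q(\alpha^\vee)\big(a\wedge b+c\wedge(ac/b)\big)$, which is the stated value.

Part (b) is clear for $\tilde n$ in $W$ or in $\Lambda$. For $\tilde n=[y,b]$, put $j=\alpha(y)$. Then

$$\begin{aligned}[y,b][\alpha^\vee,a]s_\alpha[y,b]^{-1}&=[y,b][\alpha^\vee,a][y,b]^{-1}[\alpha^\vee,b^j]s_\alpha\\&=\big(jQ(\alpha^\vee)(b\wedge a+a\wedge b)\big)\cdot[\alpha^\vee,ab^j]s_\alpha=\sigma_\alpha(ab^j)^\natural.\qquad\square\end{aligned}$$

For decorated flags, let $\nu(gU,g'U)\in\bar N$ be the image of the Bruhat component of $g^{-1}g'$. It is $G$-invariant, and $\nu(A',A)=\nu(A,A')^{-1}$.

If $n,n'\in N$ lie over $w,w'$ with $\ell(ww')=\ell(w)+\ell(w')$, then $U=(U\cap n^{-1}Un)(U\cap n'Un'^{-1})$. Hence

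$$\nu(A,A'')=\nu(A,A')\,\nu(A',A'')\quad\text{whenever the lengths add.}\tag{5}$$

This applies along a minimal gallery. It also applies whenever two of the three underlying flags coincide. Define the *holonomy*

$$h(A_0,A_1,A_2)=\nu(A_0,A_1)\,\nu(A_1,A_2)\,\nu(A_2,A_0).$$

It does not depend on the decorations of $A_1$ and $A_2$. Changing the decoration of $A_0$ conjugates it.

**Lemma 2.** *Let $(A,A')$ lie over a step $(C,C')$, and let $X$ be any decorated flag. Then $h(A,A',X)$ is special, and it is $1$ if $C=C'$.*

*If $C\neq C'$, let $p$ be the projection of $X$ to their panel, of type $i$. Then $h(A,A',X)$ depends only on $A$, $C'$ and $p$, and it is $1$ if $p\in\{C,C'\}$. If $A=U$ and $C',p$ have distinct finite coordinates $z_1,z_2$, it is $\sigma_{\alpha_i}(z_1-z_2)$.*

*Proof.* The case $C=C'$ follows from (5). Otherwise, let $X'$ be a decoration of $p$. By (5), $\nu(Z,X)=\nu(Z,X')\nu(X',X)$ for $Z=A,A'$. So $h(A,A',X)=h(A,A',X')$, and this is $1$ if $p\in\{C,C'\}$.

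The remaining case is a computation in $\mathrm{SL}_2$. There decorated flags are nonzero vectors, and $\nu(v,v')=\sigma(1/\det(v,v'))$ for independent $v,v'$. Take the vectors $(1,0),(z_1,1),(z_2,1)$ and use $\sigma(a)\sigma(b)\sigma(c)=\sigma(ac/b)$. $\square$

For the rest of this section, each edge of each simplex carries a lift $\tilde\nu$ of its label, with inverse lifts on opposite orientations. Vertices are treated as distinct even when their flags coincide. Let $H\in\tilde N$ denote the holonomy computed with these lifts.

When $h$ is special, define $\Phi\in\Lambda$ by $H=\Phi\cdot h^\natural$. By Lemma 1(a,b), $\Phi$ is invariant under cyclic permutations of the three vertices and changes sign under transpositions.

**Lemma 3.** *Let $(A_0,A_1)$ and $(A_2,A_3)$ lie over steps $e$ and $e'$. Then*

$$\Phi(A_2,A_3,A_1)-\Phi(A_2,A_3,A_0)+\Phi(A_0,A_1,A_3)-\Phi(A_0,A_1,A_2)=\delta(e*e').$$

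*Proof.* Put

$$h_1=h(A_0,A_1,A_2),\quad h_2=h(A_0,A_2,A_3),\quad h_3=h(A_0,A_1,A_3),\quad h_4=\nu_{01}\,h(A_1,A_2,A_3)\,\nu_{10}.$$

All four are special. The corresponding lifted holonomies satisfy $H_1H_2=\tilde\nu_{01}\tilde\nu_{12}\tilde\nu_{23}\tilde\nu_{30}=H_4H_3$. Therefore $h_1h_2h_3h_4=1$, and the left side of the lemma equals

$$\Pi=h_1^\natural h_2^\natural h_3^\natural h_4^\natural\in\Lambda .$$

By Lemma 1(b), $\Pi$ depends only on the four flags.

Suppose first that $e$ or $e'$ is stationary, or that their panels are not parallel. Then $h_1=h_3$ by Lemma 2. Lemma 1(a,b) gives $h_1^\natural h_2^\natural h_1^\natural=h_4^\natural$, so $\Pi=0$, as required.

Now suppose that the panels are parallel. By §2.2 we may take $A_a=\varphi_i(x_a)U$ for $a=0,1$ and $A_a=\varphi_i(x_a)\dot wU$ for $a=2,3$, where $w^{-1}\alpha_i>0$. Deleting $\dot w$ from $A_2$ and $A_3$ multiplies $\nu_{02},\nu_{03},\nu_{12},\nu_{13}$ on the right by $w^{-1}$, and replaces $\nu_{23}$ by $w\nu_{23}w^{-1}$. This changes no $h_j$. So we may assume that all four flags lie in one panel.

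If two of the flags coincide, then two of the $h_j$ are trivial. The other two are then equal, and $\Pi=0$.

Otherwise we may take $A_0=U$ and assume that the coordinates are $\infty,0,x,xz$, where $z$ is the cross-ratio. By Lemma 2,

$$h_1=\sigma_{\alpha_i}(x),\qquad h_2=\sigma_{\alpha_i}(x(1-z)),\qquad h_3=\sigma_{\alpha_i}(xz),$$

and $h_4$ is determined by $h_1h_2h_3h_4=1$. Lemma 1(c) gives $\Pi=Q(\alpha_i^\vee)\,z\wedge(1-z)$. $\square$

Next let $A_0,A_1,X$ be arbitrary, and let $\gamma$ be a minimal gallery between the flags of $A_0$ and $A_1$. Decorate its flags as $C_0=A_0,C_1,\dots,C_l=A_1$, and put

$$m_r=\nu(A_0,C_{r-1})\,h(C_{r-1},C_r,X)\,\nu(C_{r-1},A_0).\tag{6}$$

These elements do not depend on the intermediate decorations. By Lemma 2 they are the $m_r$ of §2.4; a stationary step contributes $1$.

By (5), we can lift the labels of the steps so that the product of the lifts is $\tilde\nu(A_0,A_1)$. Lift the new edges $(C_r,X)$ arbitrarily. Then

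$$\Phi^\gamma(A_0,A_1,X):=H(A_0,A_1,X)\,m_1^\natural\cdots m_l^\natural=\sum_{r=1}^l\Phi(C_{r-1},C_r,X).\tag{7}$$

To see this, put $y_r=\tilde\nu(C_0,C_1)\cdots\tilde\nu(C_{r-1},C_r)\,\tilde\nu(C_r,X)$. Lemma 1(b) gives $y_ry_{r-1}^{-1}=\Phi(C_{r-1},C_r,X)\cdot m_r^\natural$. The product of these terms, from $r=l$ down to $r=1$, is $y_ly_0^{-1}=H(A_0,A_1,X)$, which proves (7).

In particular $\Phi^\gamma\in\Lambda$, and $\Phi^\gamma$ changes sign when $A_0,A_1$ are exchanged and $\gamma$ is reversed.

**Lemma 4.** *For arbitrary decorated flags and minimal galleries,*

$$\delta(\gamma_{01}*\gamma_{23})=\Phi^{\gamma_{23}}(A_2,A_3,A_1)-\Phi^{\gamma_{23}}(A_2,A_3,A_0)+\Phi^{\gamma_{01}}(A_0,A_1,A_3)-\Phi^{\gamma_{01}}(A_0,A_1,A_2),\tag{8}$$

$$\delta(\gamma_{01}*\gamma_{12})=\Phi^{\gamma_{01}}(A_0,A_1,A_2)-\Phi^{\gamma_{12}}(A_1,A_2,A_0).\tag{9}$$

*Proof.* Lift the steps of both galleries as above. Lift all edges joining a vertex of one gallery to a vertex of the other, keeping the four given lifts. Sum Lemma 3 over all pairs of steps. The sum telescopes, and (7) gives (8).

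For (9), apply (8) to $(A_0,A_1,A_1,A_2)$. Use the lift $1$ on the edge $(A_1,A_1)$ and equal lifts on the duplicated edges. It remains to show that $\Phi^{\gamma_{12}}(A_1,A_2,A_1)$ and $\Phi^{\gamma_{01}}(A_0,A_1,A_1)$ vanish. In both cases $H=1$. Also every $m_r$ is $1$, because a flag of a minimal gallery projects to an endpoint of each of its steps. $\square$

## 5. Proof of Theorem A

**Independence of lifts and gauge.** Consider one 2-cell as an abstract polygon. Apply a gauge transformation, with $b_v$ mapping to $t_v\in\bar T$. Replace each lift by $\tilde t_v^{-1}\tilde\nu_e\tilde t_{v'}$, where $\tilde t_v$ is any lift of $t_v$. By (6) and Lemma 1(b), this conjugates $\Phi$.

In a hexagon we can use this to make all three short sides, and their lifts, trivial. Then $\Phi(f,s)$ becomes the expression (7). It follows that $\Phi(f,s)$ lies in $\Lambda$, is unchanged by these transformations, and changes sign with the orientation of $f$. Moreover, (9) gives

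$$\delta\tau_f(s,s')=\Phi(f,s)-\Phi(f,s').\tag{10}$$

Multiplying the lift of one side of a cell by $\lambda\in\Lambda$ adds $\lambda$ to its $\Phi$. In a closed oriented surface each edge occurs twice, with opposite orientations. So $\Phi(S)$ is independent of the lifts, and hence of the gauge. The same cancellation shows that $\Phi_\Sigma$ is independent of the lifts.

**The first equality in (3).** Consider the boundary sphere of one truncated tetrahedron $\Delta$, before gluing, with the sides marked by $\Delta$. On this sphere we may choose a gauge and lifts that are trivial on all short edges. Then (8) says

$$\delta(\gamma_{01}*\gamma_{23})=\Phi(\partial\Delta).$$

By the independence just proved, this equality holds for all gauges and lifts. Fix one system of lifts on $M$ and sum over $\Delta$.

Each link triangle appears once. An interior face contributes $\Phi(f,s_f)-\Phi(f,s'_f)$, which is $\delta\tau_f(s_f,s_f')$ by (10). A free face contributes $\Phi(f,s_f)=\Phi(f,s'_f)+\delta\tau_f(s_f,s'_f)$. Hence $\delta\beta(K)=\Phi(\partial M)$.

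**The second equality in (3).** The loop $\prod[a_j,b_j]\prod d_rc_rd_r^{-1}$ bounds a disc that covers each triangle of $L$ with degree one. So in the 1-skeleton it is a product of conjugates of triangle boundaries, each with total exponent one. The elements $\Phi(c)$ are central, and commutators in $\tilde T$ are given by $\langle\ ,\ \rangle$. Therefore

$$\sum_{c\subset L}\Phi(c)=\sum_j\langle\nu(a_j),\nu(b_j)\rangle+\sum_r\langle\nu(d_r),\nu(c_r)\rangle+\tilde\nu(c_1)\cdots\tilde\nu(c_m).$$

Summing over the links proves (3).

**Formula (4).** Let $T'=\Lambda\times\bar T$ be the extension with the $W$-invariant cocycle $\langle\ ,\ \rangle$. By (2), the assignments $\lambda\mapsto2\lambda$ and $[y,a]w\mapsto(0,y(a))w$ define a homomorphism $\tilde N\to T'\rtimes W$.

So $2\Phi_\Sigma$ can be computed in $T'\rtimes W$, where it is again independent of the lifts of the edge labels. Choose the lifts $tw\mapsto(0,t)w$. They respect inverses, and on special elements they agree with the images of the canonical lifts. If $n_1\cdots n_p=1$, the product of these lifts is $\mathrm{Ar}(n_1,\dots,n_p)$. This proves (4). $\square$

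## 6. Proof of Theorem B

Let $E=\Omega^2\times G$ be the central extension of $G$ with cocycle

$$\kappa(g,g')=\tfrac12\,(g^{-1}dg,\ dg'\,g'^{-1}).$$

This is half the cup square of the 1-cocycle $g\mapsto dg\,g^{-1}$. Write $\hat g=(0,g)$.

Lift the elements $g_e$ to $E$, compatibly with inverses, and let $z_c\in\Omega^2$ be the product of the lifts around a 2-cell $c$. The sum $\sum_cz_c$ is unchanged by a change of lifts or by subdivision. On an ordered triangle, $\hat g_{01}\hat g_{12}\hat g_{02}^{-1}=\kappa(g_{01},g_{12})$. Hence

$$\sum_cz_c=\omega(S).\tag{11}$$

**Bruhat decomposition in $E$.** The Lie algebra of $U$ is orthogonal to that of $B$. Thus $\kappa$ vanishes on $U\times U$, $U\times N$ and $N\times U$. So $\hat U$ is a subgroup of $E$, and $un=nu'$ implies $\hat u\hat n=\hat n\hat u'$.

It follows that every double coset of $\hat U$ in $E$ contains exactly one element over $N$. The argument for (5) applies unchanged to these Bruhat components.

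On $N$ we have $\kappa(t\dot w,t'\dot w')=\frac12\,d\log\langle t,wt'\rangle$. This descends to a cocycle on $\bar N$, which defines an extension $\bar E=\Omega^2\times\bar N$. By (2) there is a homomorphism $\tilde N\to\bar E$ with $\lambda\mapsto d\log\lambda$ and $[y,a]w\mapsto(0,y(a)w)$. It sends $m^\natural$ to $(0,m)$.

Thus Lemma 1(b) and formula (7) hold in $\bar E$, and $d\log\Phi(S)$ may be computed in $\bar E$ with any lifts of the $\nu_e$. We use the images in $\bar E$ of the Bruhat components of the chosen lifts of the $g_e$. By (11), it suffices to prove that $\Phi(c)=z_c$ for each cell.

Multiplying one side of the polygon $c$ by a central element changes $\Phi(c)$ and $z_c$ equally. So we may assume $z_c=0$. We can then develop $c$ into $E/\hat U$, and the lifts are the Bruhat components of pairs of points of $E/\hat U$.

For a triangle, $\Phi(c)=0$ by the analogue of (5). For a hexagon, (5) and (7) reduce us to the following claim.

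**Claim.** *If $A,A',X\in E/\hat U$ and $(A,A')$ lies over a step, then their holonomy in $\bar E$ is $(0,h(A,A',X))$.*

The claim is clear if two of the three flags coincide. As in Lemma 2, we may replace $X$ by a point over its projection to the panel. By Lemma 1(b) and $E$-invariance, the truth of the claim depends only on the $G$-orbit of the three flags.

So we may take the flags to have coordinates $\infty,0,x$ in a panel through $B$, and represent them by elements $\hat g$ with $g\in G(k_0(x))$. All Bruhat decompositions involved then take place in $G(k_0(x))$. On this group $\kappa$ vanishes identically, because $dx\wedge dx=0$. This proves the claim and the theorem. $\square$

## 7. Proof of Theorem C

We use three standard facts about infinite fields [Su, §§1, 5].

1. In $\mathcal P(k)_{\mathbb Q}$ one has $[z]+[1/z]=0$.
2. A discrete valuation with infinite residue field induces a specialization homomorphism on $\mathcal P(\cdot)_{\mathbb Q}$. It sends $[f]$ to $[\bar f]$, with $[0]=[1]=[\infty]=0$.
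3. If $F$ is purely transcendental over its prime field, then $\delta$ is injective on $\mathcal P(F)_{\mathbb Q}$. Indeed, its kernel is $K_3^{\rm ind}(F)\otimes\mathbb Q$, which is invariant under purely transcendental extension and vanishes for prime fields.

Consider the graph whose vertices are flags and whose edges are nonstationary steps. By fact 1 and the symmetries of the cross-ratio, $*$ is a symmetric bilinear form on the rational 1-chains of this graph, with values in $\mathcal P(k)_{\mathbb Q}$.

**Lemma 5.** *If $\gamma$ and $\gamma'$ are cycles, then $\gamma*\gamma'=0$ in $\mathcal P(k)_{\mathbb Q}$.*

*Proof.* Over any field we have $\delta(\gamma*\gamma')=0$, since the sum of Lemma 3 over the steps of two closed galleries telescopes to zero. We will reduce to a universal configuration where fact 3 applies.

Let $k'=k(G/B)$, and let $O$ be the generic flag, defined over $k'$. By specialization, $\mathcal P(k)_{\mathbb Q}$ injects into $\mathcal P(k')_{\mathbb Q}$. The flag $O$ is opposite to every flag $X$ defined over $k$. Let $\gamma_X$ be the gallery from $O$ to $X$ given by a fixed reduced word of the longest element.

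For a step $e=(C,C')$, let $e^\circ$ be the cycle $\gamma_C+e-\gamma_{C'}$. A cycle $\sum n_ee$ equals $\sum n_ee^\circ$. So it suffices to show that $e^\circ*e'^\circ=0$ for nonstationary steps $e=(C,C')$ and $e'=(D,D')$ over $k$.

Translate by $G(k)$ so that $C=B$ and $D=\dot wB$. The flag $O$ remains generic. Let $a,b\in k$ be the coordinates of $C'$ and $D'$ in the two panels. The flags $C$ and $D$ project to points with coordinate $0$ or $\infty$ in the other panel.

Hence the four relative positions between $\{C,C'\}$ and $\{D,D'\}$ depend only on three conditions: whether $a=0$, whether $b=0$, and, for parallel panels, whether $D'$ projects to $C'$. The last condition has the form $a=\lambda b$ or $ab=\lambda$, with $\lambda\neq0$ in the prime field $\mathbb F$. So $(a,b)$ lies on a subvariety $Z\subset\mathbb A^2_{\mathbb F}$, isomorphic to an open subset of an affine space, on which these four positions are constant.

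Let $X\in\{C,C'\}$ and $X'\in\{D,D'\}$. Whenever $O$ is generic over a field of definition of $X$ and $X'$, the relative position of the $r$-th flag of $\gamma_X$ and the $r'$-th flag of $\gamma_{X'}$ depends only on $r$, $r'$ and $w(X,X')$. This is because $(X,X')$ can be translated to a standard pair over that field. Thus the table of all these positions is the same at our point $\xi=((a,b),O)$ as at the generic point of $Z\times G/B$.

Consider the locus $V\subset Z\times G/B$ where $O$ is opposite to the four flags and the table takes this value. It is locally closed and contains the generic point, so it is open. Since the flags opposite to $B$ form an affine space, $V$ is an open subset of an affine space over $\mathbb F$.

The table determines which pairs of steps contribute to $e^\circ*e'^\circ$. Projection to a panel is a morphism on each Bruhat stratum. Hence on $V$ we have $e^\circ*e'^\circ=\sum n_l[f_l]$, with regular functions $f_l$ that omit the values $0$ and $1$.

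This element is killed by $\delta$, so it vanishes in $\mathcal P(\mathbb F(V))_{\mathbb Q}$ by fact 3. Extend scalars to $k'$ and specialize the coordinates one at a time to those of $\xi$. Fact 2 gives $\sum n_l[f_l(\xi)]=0$. $\square$

**The cocycle property.** Let $\gamma$ be any cochain that assigns to a pair of vertices $(a,b)$ a 1-chain with boundary $F_b-F_a$. Put $\mathsf b_\gamma=d\gamma\cup\gamma$, where the cup product is taken using $*$. The values of $d\gamma$ are cycles, so Lemma 5 gives

$$d\,\mathsf b_\gamma=d\gamma\cup d\gamma=0 .$$

In particular $\mathsf b$ is a cocycle, and it is clearly $G$-invariant. Any other choice of $\gamma$ has the form $\gamma+\zeta$ with $\zeta$ cycle-valued. Lemma 5 then gives

$$\mathsf b_{\gamma+\zeta}-\mathsf b_\gamma=d\zeta\cup\gamma=d(\zeta\cup\gamma).\tag{12}$$

**Comparison with $\beta(K)$.** Use the galleries chosen in §2.3, and abbreviate $\gamma_{ab}$ to $ab$, so that $ba=-ab$. The terms $12*23$ and $02*23$ are each fixed by a transposition, so alternation kills them. Hence

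$$\mathrm{Alt}\,\mathsf b_\gamma=\tfrac13\,(01*23+02*31+03*12).\tag{13}$$

Let $f$ be an oriented face with consecutive side galleries $u,v,w$. We have $u*u=0$, because the flags of a minimal gallery project to endpoints of its steps. Lemma 5, applied to $u+v+w$, then gives

$$u*v+v*w+w*u=0.\tag{14}$$

Put $\psi(f,u)=\frac13(u*v-w*u)$. This changes sign with the orientation of $f$, and its sum over the three sides is zero. By (14), $\tau_f(s,s')=\psi(f,s)-\psi(f,s')$. Therefore

$$\beta(K)=\sum_\Delta\chi(\Delta)+\sum_{f\text{ free}}\psi(f,s_f'),\qquad\text{where }\ \chi(\Delta)=01*23-\sum_{f\subset\partial\Delta}\psi(f,\text{side marked by }\Delta).$$

Expand $(01+12+20)*(02+23+30)=0$ and use (14). This gives

$$01*23-03*12+(01*12+12*23+23*30+30*01)=0 .$$

In each oriented face of $\Delta$, the side from $\{03,12\}$ precedes the side from $\{01,23\}$. So this identity says that $\chi(\Delta)$ is the same for the orderings $0123$ and $0312$. It is therefore the same for all three pairs of opposite marked edges. Averaging over the three pairs removes the $\psi$-terms, and (13) gives $\chi=\mathrm{Alt}\,\mathsf b_\gamma$.

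Finally, by (12), replacing $\mathsf b_\gamma$ by $\mathsf b$ changes $\sum_\Delta\mathrm{Alt}\,\mathsf b_\gamma(\Delta)$ only by terms attached to the free faces. $\square$

## 8. Proof of Proposition D

Let $F,F'$ be opposite flags in $k^n$. A monotone lattice path from $(0,0)$ to the line $a+b=n-1$ defines a flag, whose subspaces are the sums $F^a+F'^b$ along the path. Move from the path along the $a$-axis to the path along the $b$-axis, changing one lattice point at a time.

This gives one step $e_{ab}$ for each $(a,b)$ with $a+b\le n-2$. The step replaces $F^{a+1}+F'^b$ by $F^a+F'^{b+1}$. There are $\binom n2$ steps, so the gallery is minimal, and its reverse has the same form. Use such galleries on all edges.

The panel of $e_{ab}$ is the projective line of

$$V_{ab}=(F^{a+1}+F'^{b+1})/(F^a+F'^b).$$

The projection of a flag to this panel is the unique line in the filtration that the flag induces on $V_{ab}$.

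**Tetrahedron terms.** Take $e_{ab}$ in $\gamma_{01}$. By genericity, a flag of $\gamma_{23}$ induces its line in $V_{ab}$ through its subspace of dimension $n-a-b-1$. So the projection can change only at the steps $e_{cd}$ with $a+b+c+d=n-2$.

For such a step, $V_{ab}$ maps isomorphically onto $k^n/(F_0^a+F_1^b+F_2^c+F_3^d)$. The four points become the four distinct lines defining $z_{abcd}$. Hence $\gamma_{01}*\gamma_{23}=Q(\alpha_1^\vee)\sum[z_{abcd}]$.

**Face terms.** Suppose that $e_{ab}$ in $\gamma_{01}$ and $e_{cd}$ in $\gamma_{12}$ have parallel panels. The two flags of $e_{cd}$ induce different lines in $V_{ab}$, so their common subspace $F_1^c+F_2^d$ induces zero. Since $F_1^{b+1}$ has nonzero image in $V_{ab}$, this forces $c\le b$. By symmetry $b\le c$.

Thus the first flag of $e_{cd}$ contains $F_1^{b+1}+F_2^d$, and it projects to the image of $F_1^{b+1}$. This is an endpoint of $e_{ab}$, so $e_{ab}*e_{cd}=0$. All the terms $\tau_f$ therefore vanish. $\square$
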